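\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bG}{\mathbf G}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sz}[1]{\llbracket #1\rrbracket}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assG}{Assumption (G)}
\numberwithin{equation}{section}

\begin{document}
\title[BSDEs beyond the Young regime]{Backward stochastic differential equations with nonlinear drivers beyond the Young regime}
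\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Markovian backward stochastic differential equations (BSDEs) containing a term $\int g(Y_r,Z_r)\eta(dr,X_r)$, and the associated PDEs on $\R^d$. Here $X$ is a Brownian motion and $\eta$ is an unbounded Gaussian field with Hurst parameter $H_0$ in time. We treat the full subcritical range $H_0>1/2$, with an arbitrarily small H\"older exponent in space. The solutions of the time-mollified equations converge globally and without counterterms. The limits solve the equations in the Stratonovich sense and are related by a nonlinear Feynman--Kac formula. For a fractional Brownian sheet, the only condition on the Hurst parameters is $H_1+\dots+H_d<2H_0-1$. The main ingredient is an a priori H\"older bound on the gradient for singular PDEs whose noise coefficient depends nonlinearly on the gradient.
\end{abstract}

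\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$, let $X_t=x+W_t$, and let $\eta$ be a Gaussian field independent of $W$. This paper concerns the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{e:BSDE}
Y_t=h(X_T)+\int_t^Tf(r,X_r,Y_r,Z_r)\,dr+\int_t^Tg(Y_r,Z_r)\,\eta(dr,X_r)-\int_t^TZ_r\,dW_r
\end{equation}
and the terminal value problem
\begin{equation}\label{e:PDE}
-\partial_tu=\tfrac12\Delta u+f(t,x,u,\nabla u)+g(u,\nabla u)\,\partial_t\eta\quad\text{on }(0,T)\times\R^d,\qquad u(T,\cdot)=h.
\end{equation}
The model case is a fractional Brownian sheet with Hurst parameters $H_0$ in time and $H_1,\dots,H_d$ in space. Song, Zhang and Zhang \cite{I,II} solved such equations when $g$ does not depend on $Z$, by means of nonlinear Young integration. For $H_1=\dots=H_d=H$, their conditions \cite[Section 3.1]{II} are
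\begin{equation}\label{e:old}
H_0+H/2>1\qquad\text{and}\qquad dH<2H_0-1.
\end{equation}
The first gives a meaning to the integral, and the second limits the growth of $\eta$. Together they force $H_0>\frac{2d+1}{2d+2}$. We remove the first condition and allow $g$ to depend nonlinearly on $Z$.

\subsection{Motivations and difficulties}

Two questions lead to this work.

(a) The first is the problem with which \cite{II} opens: to solve \eqref{e:PDE}, and to represent its solution by a BSDE, when the coefficient $g(u,\nabla u)$ is nonlinear and the driver is rough and depends on $x$. For drivers independent of $x$ and coefficients $g(Y)$, there is a BSDE theory due to Diehl--Friz \cite{DF}, Diehl--Zhang \cite{DZ} and Friz--Song--Zhang--Zhang \cite{FSZZ}. Linear Feynman--Kac formulae with space-time noise were proved by Hu--Nualart--Song \cite{HNS} and Hu--L\^e \cite{HL}. The theory of Lions and Souganidis \cite{LS} allows nonlinear dependence on $\nabla u$, but it relies on characteristics and therefore on spatial smoothness of the driver. Distributional coefficients that multiply $\nabla u$ linearly are studied in \cite{DD,CC,IR,BPSV}. Issoglio \cite{Iss} treats a nonlinear function of $\nabla u$ multiplied by a distribution, in the range where this product is classically defined.

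(b) The second question is global existence for singular stochastic PDEs. The noise $\partial_t\eta$ has parabolic regularity just below $2H_0-2$, so \eqref{e:PDE} is subcritical exactly when $H_0>1/2$. If $H_0<3/4$ and the spatial H\"older exponent is small, the product $g(u,\nabla u)\partial_t\eta$ has no classical meaning. The length of the expansion needed to define it tends to infinity as $H_0\downarrow1/2$ and the spatial exponent tends to zero. For stationary noise on a torus, regularity structures \cite{H,CH,BCCH} provide solutions of such equations up to a possible explosion time.

Explosion has recently been excluded for coefficients $g(u)$, with noise rougher than ours. This was done by Chandra--de Lima Feltes--Weber \cite{CFW} on the torus, by Shen--Zhu--Zhu \cite{ShZZ} on the plane, and by Esquivel--Schwarzfischer \cite{ES} on the torus in the full subcritical range. Sauer--Steele \cite{SS} extended the last result to the generalized KPZ equation. In all these works the coefficient of the noise does not involve $\nabla u$. We know of no earlier global result in the singular range for a noise coefficient that is nonlinear in $\nabla u$, even on a torus.

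\medskip
There are three difficulties. First, the local existence time for \eqref{e:PDE} depends on $\nabla u$. The arguments of \cite{ES,SS} compare $u$ with solutions started from constants, and this controls only $u$ itself. Second, the fractional Brownian sheet is not stationary, and its covariance is singular along hyperplanes, so the usual stochastic estimates cannot be quoted. Third, the driver grows polynomially. To reach the growth condition in \eqref{e:old}, all estimates must depend on the size of the noise with almost the exponent given by scaling.

We proceed as follows. A discrete version of the renormalization group flow of Kupiainen \cite{K} and Duch \cite{D} gives a local estimate that depends only on the oscillation of $(u,\nabla u)$. For non-polynomial coefficients, this approach was developed by Chandra--Ferdinand \cite{CF}. Next, inspired by \cite{ES} and by the analysis of monotone schemes \cite{BS}, we compare $u$ over many short time steps with solutions started from vertical translates of one caloric function. The accumulated error is \emph{sublinear} in the H\"older norm of $\nabla u$, and this closes an a priori bound. The stochastic estimates follow from a multiscale analysis of Feynman diagrams in the spirit of \cite{H2}, in which a spatial reflection cancels every divergence. Finally, we pass to $\R^d$ by adapting the localization idea of \cite{II}.

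Our setting is narrower than that of \cite{II} in several respects. The equation is scalar and Markovian, $X$ is a Brownian motion, $h$ is bounded, $g$ is smooth, and the driver is Gaussian. As in \cite{II}, $g$ is bounded. Uniqueness is meant in the sense used in \cite{DF} and \cite[Definition 3.2]{II}: the limit does not depend on the approximation, which here is a mollification in time. We do not prove uniqueness among all Stratonovich solutions.

\subsection{A summary of results}

Let $f$ be Lipschitz in $(y,z)$ with $f(\cdot,\cdot,0,0)$ bounded, let $g\in C_b^\infty$, and let $h$ be bounded and Lipschitz. Our assumptions cover every fractional Brownian sheet with
\[
H_1+\dots+H_d<2H_0-1 .
\]
They also cover every field that is fractional in time with $H_0>1/2$ and has a stationary H\"older covariance in space. For all $d\ge1$ and $T>0$ we prove the following.

(i) The solutions of \eqref{e:PDE} with time-mollified drivers converge, together with their gradients, in every $L^q(\Omega)$. No counterterm is needed, and the limit $u$ does not depend on the mollifier (Theorem \ref{t:PDE}).

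(ii) The pair $(Y_t,Z_t)=(u,\nabla u)(t,X_t)$ solves \eqref{e:BSDE}, and $u$ solves \eqref{e:PDE}, in the Stratonovich sense (Theorem \ref{t:FK}).

(iii) Cutting the driver off outside a ball of radius $n$ changes $(u,\nabla u)$ by $O(e^{-cn^2})$ on the ball of radius $n/2$ (Corollary \ref{c:loc}).

Statement (i) is false for some stationary drivers whenever $H_0<1/2$ (Remark \ref{r:sharp}).

Section \ref{s:det} contains the deterministic estimates. Gaussian drivers are treated in Section \ref{s:gauss}, and the applications in Section \ref{s:app}. The bound on Feynman diagrams is proved in Appendix \ref{s:A}.

\subsection{Notations}

\begin{itemize}
\item \emph{Constants:} $a\lesssim b$ means $a\le Cb$. We write $\langle x\rangle=1+|x|$ and $\mu_k=2^{-k}$.

\item \emph{Parabolic scaling:} For a space-time point $z=(t,x)$, let $|z|=|t|^{1/2}\vee|x|$. The \emph{$\mu$-derivatives} of order $i+j$ are the components of $(\mu^2\partial_t)^i(\mu\nabla)^j$. A \emph{dyadic interval of scale} $\ell\in\{\mu_0,\mu_1,\dots\}$ is an interval $[i\ell^2,(i+1)\ell^2]\subset[0,T]$ with $i\in\mathbb Z$.

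\item \emph{Heat kernel:} $P_t=e^{t\Delta/2}$, and $G(t,x)$ is its kernel, extended by zero to $t\le0$. We write $Jv=(v,\nabla v)=(\partial_0v,\partial_1v,\dots,\partial_dv)$, so that $\partial_0$ is the identity.

\item \emph{H\"older norms:} For $\gamma\in(0,1)$ and $1\le R\le\infty$, with suprema over $[0,T]\times\{|x|\le R\}$, let
\[
\|v\|_{C^{1+\gamma}_R}=\sup|Jv|+\sup\frac{|\nabla v(z)-\nabla v(z')|}{|z-z'|^\gamma}+\sup\frac{|v(t,x)-v(s,x)|}{|t-s|^{(1+\gamma)/2}} .
\]
The weighted norm is $\|v\|_{C^{1+\gamma}_{\rm w}}=\sup_{1\le R<\infty}R^{-1}\|v\|_{C_R^{1+\gamma}}$.
\end{itemize}

\section{PDEs with bounded drivers}\label{s:det}

The following assumption is in force throughout the paper.

\begin{assA}
The function $h:\R^d\to\R$ is bounded and Lipschitz. The function $g:\R^{1+d}\to\R$ is smooth, and it is bounded together with each of its derivatives. The function $f:[0,T]\times\R^d\times\R^{1+d}\to\R$ is measurable and uniformly Lipschitz in its last argument, and $f(\cdot,\cdot,0)$ is bounded.
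\end{assA}

In this section we reverse time and study
\begin{equation}\label{e:fwd}
\partial_tu=\tfrac12\Delta u+f(t,x,Ju)+g(Ju)\,\xi,\qquad u(0)=h,
\end{equation}
where $\xi$ is a bounded measurable function. Extending $f$ and $\xi$ by zero, we may assume that $T$ is an integer. By Picard iteration, \eqref{e:fwd} has exactly one mild solution with bounded $Ju$. We estimate it by quantities that will stay bounded when the mollification is removed.

Fix $0<\kappa<\theta<1$, and put $N=\lceil1/\kappa\rceil$ and $m=N(d+2)+1$. Constants may depend on $d,T,\kappa,\theta,f,g,h$, but not on $\xi$.

\subsection{Tree kernels}

Let $\chi_0(t,x)$ be smooth, even in $x$, supported in $\{|z|\le1\}$ and equal to $1$ near $0$. For $k\ge0$ put $G_{\ge k}(t,x)=G(t,x)\chi_0(4^kt,2^kx)$.

A \emph{tree} $\ft$ has vertices $1,\dots,n=|\ft|$ and root $1$. Each edge $e=(e_-,e_+)$ goes from a parent $e_-$ to a child $e_+$ and carries a label $i_e\in\{0,\dots,d\}$. For a dyadic interval $I$ and locally bounded functions $\xi',\xi$, define
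\[
\Xi^\ft_{k,I}(\xi',\xi)(z_1,\dots,z_n)=(\one_I\xi')(z_1)\prod_{j=2}^n(\one_I\xi)(z_j)\prod_e\partial_{i_e}G_{\ge k}(z_{e_-}-z_{e_+}).
\]
We write $\Xi(\xi',\xi)$ for the family of these kernels, and $\Xi(\xi)=\Xi(\xi,\xi)$.

For such a kernel $F$, or for a distribution $F$ in one variable $z_1$, let
\[
|F|_{k,z}=\sup_\Phi\mu_k^{-d-2}|\langle F,\Phi\rangle|,\qquad\|F\|^*_{k,w}=\sup_z\frac{|F|_{k,z}}{w(z)} .
\]
Here $w$ is a positive weight, and $\Phi$ runs over the smooth functions that vanish for $|z_1-z|>\mu_k$ and whose $\mu_k$-derivatives of order at most $m$ are bounded by $1$. A weight equal to $1$ is omitted from the notation.

\begin{definition}
For $L\ge1$ and a weight $\fe$, let
\[
\sz{\Xi}_{L,\fe}=\sup\mu_k(L\mu_k)^{-\kappa|\ft|}\,\|\Xi^\ft_{k,I}\|^*_{k,\fe}.
\]
The supremum is over $k\ge0$, trees with $|\ft|\le N$, and dyadic intervals $I$ of scale at least $\mu_k$. We say that $\xi$ has \emph{size at most $L$} if $\sz{\Xi(\xi)}_L\le1$.
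\end{definition}

An \emph{$\ell$-weight} is a function $\fe:\R^d\to(0,1]$ with $\inf\fe>0$ and $\fe(x)\le e^{|x-y|/\ell}\fe(y)$ for all $x,y$.

\subsection{The local estimate}

On a dyadic interval $I=[s,s+\ell^2]$, consider
\begin{equation}\label{e:local}
\partial_tv=\tfrac12\Delta v+b+g(Jv)\,\xi,\qquad v(s)=v_0 .
\end{equation}
Here $v_0$ is bounded and Lipschitz, and $b$ is bounded, measurable and zero outside $I\times\R^d$. The difference of two solutions with the same $b$ and $\xi$ solves a linear parabolic equation with bounded coefficients. Hence \eqref{e:local} preserves the order of initial data.

Put $K_0=1+2\|Jh\|_\infty$. We call $(v_0,b,\xi)$ \emph{admissible} if $\xi$ has size at most $L$ and
\begin{equation}\label{e:adm}
\ell\|b\|_\infty\le1,\qquad|Jv_0(x)-Jv_0(y)|\le K_0\quad\text{for a.e. }x,y\text{ with }|x-y|\le\ell.
\end{equation}
No bound on $\|Jv_0\|_\infty$ is imposed.

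\begin{proposition}\label{p:local}
There is $c_0\in(0,1)$ such that the following holds whenever $L\ell\le c_0$ and $(v_0,b,\xi)$ is admissible.

\emph{(i)} For every bounded $\xi'$, the function $V=G*(\one_Ig(Jv)\xi')$ satisfies, on $I\times\R^d$,
\[
\ell^{-1}|V|+|\nabla V|\lesssim(L\ell)^\kappa\,\sz{\Xi(\xi',\xi)}_L .
\]
In particular, $\|v(t)-P_{t-s}v_0\|_\infty\le\ell^2\|b\|_\infty+C\ell(L\ell)^\kappa$ for $t\in I$.

\emph{(ii)} Let $(\tilde v_0,\tilde b,\tilde\xi)$ be admissible too, with solution $\tilde v$, and let $\fe$ be an $\ell$-weight. Then $|Jv-J\tilde v|\lesssim\mathsf D\,\fe$ on $I\times\R^d$, where
\[
\mathsf D=\|(Jv_0-J\tilde v_0)/\fe\|_\infty+\ell\|(b-\tilde b)/\fe\|_\infty+\sz{\Xi(\xi)-\Xi(\tilde\xi)}_{L,\fe}.
\]
\end{proposition}

\begin{proof}
Write $\ell=\mu_{k_0}$ and $k_*=k_0-1$. For $k\ge k_*$ put
\[
\alpha=(L\ell)^\kappa,\qquad\nu_k=(\mu_k/\ell)^\kappa,\qquad w_k(t)=\big(\mu_k+(|t-s|^{1/2}\wedge\ell)\big)^{-1}.
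\]
Thus $(L\mu_k)^\kappa=\alpha\nu_k$, $\sum_k\nu_k\lesssim1$, $(3\ell)^{-1}\le w_k\le\mu_k^{-1}$, and $w_k\le w_{k+1}\le2w_k$.

For $k\ge k_0$ let $G_k=G_{\ge k}-G_{\ge k+1}$. Let $G_{k_*}=(G-G_{\ge k_0})\chi_1(t/\ell^2)$, where $\chi_1\in C_c^\infty((-2,2))$ equals $1$ on $[0,1]$. If $F$ is supported in $I\times\R^d$, then $G*F=\sum_{k\ge k_*}G_k*F$ on $I\times\R^d$. We write $\bG_kF=J(G_k*F)$ and $\bG_{\ge k}F=J(G_{\ge k}*F)$.

For a smooth function $\phi$, let $\|\phi\|_{k,w}$ be the least $C$ such that its $\mu_k$-derivatives of order at most $m$ are bounded by $Cw$ on the strip $|t-s|\le2\ell^2$. Define $[\phi]_k$ in the same way, with $w=1$ and orders $1,\dots,m$ only. Then $[\phi]_{k+1}\le\frac12[\phi]_k$ and $\|\phi\|_{k+1,w}\le\|\phi\|_{k,w}$.

Each weight $w\in\{1,\fe,w_k,\fe w_k\}$ changes by a bounded factor over a distance $\mu_k$. The kernel $G_k$ is smooth at scale $\mu_k$, with compact support or Gaussian tails. Hence
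\begin{equation}\label{e:schauder}
\mu_k^{-1}\|G_k*F\|_{k,w}+\|\bG_kF\|_{k,w}\lesssim\mu_k\|F\|^*_{k,w}.
\end{equation}
Let $j\ge k$. By a partition of unity, $|F|_{k,z}$ is at most a constant times the mean of $|F|_{j,z'}$ over $|z'-z|\le2\mu_k$. The mean of $w_j$ over this ball is $\lesssim w_k(z)$, because $|t-s|^{-1/2}$ is locally integrable. Therefore, also when $\fe=1$,
\begin{equation}\label{e:up}
\|F\|^*_{k,\fe}\lesssim\|F\|^*_{j,\fe},\qquad\|F\|^*_{k,\fe w_k}\lesssim\|F\|^*_{j,\fe w_j}\qquad(j\ge k).
\end{equation}

\textbf{Step 1.} We define effective forces. Let $k\ge k_0$, and let $\phi$ be a bounded function with values in $\R^{1+d}$. For small $|\lambda|$, the equation
\[
\mathcal F_k=\lambda\one_I\xi\,g(\phi+\bG_{\ge k}\mathcal F_k)
\]
has a unique solution $\mathcal F_k(\lambda,\phi)\in L^\infty$, which is smooth in $(\lambda,\phi)$. Uniqueness gives
\begin{equation}\label{e:flow}
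\mathcal F_k(\lambda,\phi)=\mathcal F_{k+1}\big(\lambda,\phi+\bG_k\mathcal F_k(\lambda,\phi)\big).
\end{equation}
Let $F_{k,n}[\phi]$ be the Taylor coefficient of $\lambda^n$. By induction on $n$, it is a linear combination, with universal coefficients, of the functions
\[
z_1\mapsto\int\Xi^\ft_{k,I}(\xi)(z_1,\dots,z_n)\prod_{j=1}^n(\partial^{a_j}g)(\phi(z_j))\,dz_2\cdots dz_n,\qquad|\ft|=n .
\]
The kernel vanishes unless all times lie in $I$ and all points lie within $n\mu_k$ of $z_1$. So we may insert cutoffs and absorb the other factors into the test function. If $[\phi]_k\le K$, this gives, for $n\le N$ and $0\le i\le N+2$,
\begin{equation}\label{e:tree}
\big\|D^iF_{k,n}[\phi](\psi^1,\dots,\psi^i)\big\|^*_{k,w^1\cdots w^i}\le C_K\,\mu_k^{-1}(\alpha\nu_k)^n\prod_{j=1}^i\|\psi^j\|_{k,w^j},
\end{equation}
where the $w^j$ are among the weights above. Since $F_{k,n}$ is linear in the kernels, $F_{k,n}-\tilde F_{k,n}$ obeys the same bound with an additional weight $\fe$ and an additional factor $\mathsf D$.

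Put $F_k(\lambda,\phi)=\sum_{n=1}^N\lambda^nF_{k,n}[\phi]$ and $F_k[\phi]=F_k(1,\phi)$, and set $F_{k_*}=0$. The truncated forces satisfy \eqref{e:flow} up to $O(\lambda^{N+1})$. Taylor's formula therefore gives
\begin{equation}\label{e:E}
\begin{aligned}
E_k[\phi]&:=F_{k+1}\big[\phi+\bG_kF_k[\phi]\big]-F_k[\phi]\\
&\phantom{:}=\int_0^1\frac{(1-\lambda)^N}{N!}\frac{d^{N+1}}{d\lambda^{N+1}}F_{k+1}\big(\lambda,\phi+\bG_kF_k(\lambda,\phi)\big)\,d\lambda .
\end{aligned}
\end{equation}
The integrand is a finite sum, with bounded coefficients, of terms
\[
D^iF_{k+1,n_0}\big[\phi+\bG_kF_k(\lambda,\phi)\big]\big(\bG_kF_{k,n_1}[\phi],\dots,\bG_kF_{k,n_i}[\phi]\big),\qquad n_0+\dots+n_i\ge N+1 .
\]
By \eqref{e:schauder}, \eqref{e:up}, \eqref{e:tree} and $N\kappa\ge1$, we obtain
\begin{equation}\label{e:Ebound}
\|E_k[\phi]\|^*_k\le C_K\,\mu_k^{-1}(\alpha\nu_k)^{N+1}\le C_K\,\alpha\nu_k/\ell .
\end{equation}

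\textbf{Step 2.} We decompose the data. Choose a smooth $\zeta$ with $\zeta(t)=|t|$ for $|t|\ge1$ and $\frac12\le\zeta\le1$ on $[-1,1]$. For $k\ge k_*$ put
\[
\zeta_k(t)=\mu_k^2\,\zeta\big((t-s)/\mu_k^2\big),\qquad\Psi_k(t)=P_{\zeta_k(t)}Jv_0+\sum_{k_*\le j<k}\bG_jb(t).
\]
A prefix $\delta$ will denote the difference between the quantities without and with a tilde. We claim that
\begin{equation}\label{e:data}
\begin{aligned}
[\Psi_{k_*}]_{k_*}&\lesssim1,&\|\Psi_{k+1}-\Psi_k\|_{k,w_k}&\lesssim\mu_k,\\
\|\delta\Psi_k\|_{k,\fe}&\lesssim\mathsf D,&\qquad\|\delta\Psi_{k+1}-\delta\Psi_k\|_{k,\fe w_k}&\lesssim\mu_k\mathsf D.
\end{aligned}
\end{equation}
Indeed, $\mu_k^2/2\le\zeta_k\le4\ell^2$ on the strip. So the $\mu_k$-derivatives of $P_{\zeta_k}$ are convolutions with kernels that have bounded $L^1$ norm and Gaussian tails at a scale $\lesssim\ell$. The kernels of the derivatives of positive order, and that of $P_{\zeta_{k+1}}-P_{\zeta_k}$, have integral zero, so \eqref{e:adm} controls their action on $Jv_0$. The last operator vanishes for $|t-s|\ge\mu_k^2$, and $\mu_kw_k\ge\frac12$ at the remaining times. The terms containing $b$ are bounded by \eqref{e:schauder}.

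\textbf{Step 3.} We solve an equation for the remainders. For sequences $R=(R_k)_{k\ge k_*}$ of distributions supported in $I\times\R^d$, let
\[
\|R\|_\fe=\sup_k\nu_k^{-1}\|R_k\|^*_{k,\fe w_k}.
\]
Let $\mathbb B$ be the closed unit ball for $\fe=1$. It is a complete metric space. Given $R\in\mathbb B$, set $\phi_{k_*}=\Psi_{k_*}$ and
\begin{gather*}
\psi_k=\Psi_{k+1}-\Psi_k+\bG_kR_k,\qquad\phi_{k+1}=\phi_k+\bG_kF_k[\phi_k]+\psi_k,\\
S_k=F_{k+1}[\phi_{k+1}]-F_k[\phi_k],\qquad(\mathcal TR)_k=\sum_{j\ge k}S_j .
\end{gather*}
By \eqref{e:schauder} and \eqref{e:data}, $\|\psi_k\|_{k,w_k}\lesssim\mu_k$. So there is $C_0$ with $[\phi_{k_*}]_{k_*}\le C_0$ and $[\psi_k]_k\le C_0$. Put $K=C_0+1$. If $[\phi_k]_k\le K$ and $c_0$ is small, then
\[
[\phi_{k+1}]_{k+1}\le\tfrac12(K+C_K\alpha+C_0)\le K.
\]
Hence $[\phi_k]_k\le K$ for all $k$. We have $S_{k_*}=F_{k_0}[\phi_{k_0}]$ and, for $k\ge k_0$,
\begin{equation}\label{e:S}
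S_k=E_k[\phi_k]+\int_0^1DF_{k+1}[\phi_{k+1}-\sigma\psi_k](\psi_k)\,d\sigma .
\end{equation}
Thus \eqref{e:up}, \eqref{e:tree} and \eqref{e:Ebound} give
\begin{equation}\label{e:Sbound}
\|S_k\|^*_{k,w_k}\lesssim\alpha\nu_k,\qquad\|\mathcal TR\|_1\lesssim\alpha .
\end{equation}

Now carry out the same construction with the second set of data and some $\tilde R\in\mathbb B$. Put $\mathsf D'=\mathsf D+\|\delta R\|_\fe$, which is finite because $\inf\fe>0$. From the identity
\begin{equation}\label{e:phi}
\phi_k=\Psi_k+\sum_{k_*\le j<k}\bG_j\big(F_j[\phi_j]+R_j\big)
\end{equation}
we get $\|\delta\phi_k\|_{k,\fe}\lesssim\mathsf D'+\sum_{j<k}\nu_j\|\delta\phi_j\|_{j,\fe}$. By the discrete Gronwall lemma, \eqref{e:schauder} and \eqref{e:data},
\begin{equation}\label{e:dphi}
\|\delta\phi_k\|_{k,\fe}\lesssim\mathsf D',\qquad\|\delta\psi_k\|_{k,\fe w_k}\lesssim\mu_k\mathsf D'.
\end{equation}
In \eqref{e:S}, \eqref{e:E} and the formula for $S_{k_*}$, replace the kernels, the $\phi$'s and the $\psi$'s by their counterparts, one occurrence at a time. By \eqref{e:tree}, with at most one more derivative, each replacement contributes the previous bound with an additional factor $\mathsf D'\fe$. Hence
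\begin{equation}\label{e:contr}
\|\delta S_k\|^*_{k,\fe w_k}\lesssim\alpha\nu_k\mathsf D',\qquad\|\mathcal TR-\tilde{\mathcal T}\tilde R\|_\fe\lesssim\alpha\big(\mathsf D+\|\delta R\|_\fe\big).
\end{equation}
For small $c_0$, \eqref{e:Sbound} and \eqref{e:contr} show that $\mathcal T$ is a contraction of $\mathbb B$. They also show that the two fixed points satisfy $\|\delta R\|_\fe\lesssim\mathsf D$.

\textbf{Step 4.} We identify the fixed point. It satisfies $R_k-R_{k+1}=S_k$, so $F:=F_k[\phi_k]+R_k$ does not depend on $k$, and $\|F\|^*_k\lesssim\nu_k/\mu_k$. By \eqref{e:phi}, $\phi_k$ converges pointwise on $(s,s+\ell^2]\times\R^d$ to $J\bar v$, where $\bar v=P_{t-s}v_0+G*(b+F)$. By \eqref{e:up}, $R_k\to0$ in the sense of distributions.

Since $\xi$ is bounded and $\|\partial_iG_{\ge k}\|_{L^1}\lesssim\mu_k$, we have $F_k[\phi_k]-\one_I\xi g(\phi_k)\to0$ uniformly. Therefore $F=\one_I\xi g(J\bar v)$, which means that $\bar v=v$. Now (ii) follows from \eqref{e:dphi}.

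\textbf{Step 5.} We prove (i). Let $\mathcal F'_k=\lambda\one_I\xi'g(\phi+\bG_{\ge k}\mathcal F_k)$. Then
\[
\mathcal F_k'(\lambda,\phi)=\mathcal F'_{k+1}\big(\lambda,\phi+\bG_k\mathcal F_k(\lambda,\phi)\big).
\]
Its truncation $F'_k$ is given by the same formula as $F_k$, with the kernels $\Xi(\xi',\xi)$. Set $F'_{k_*}=0$. The proof of \eqref{e:Sbound} applies to $S'_k=F'_{k+1}[\phi_{k+1}]-F'_k[\phi_k]$ and yields an additional factor $\sz{\Xi(\xi',\xi)}_L$.

As in Step 4, $F'_k[\phi_k]$ converges to $F':=\one_I\xi'g(Jv)$. So $F'=F'_k[\phi_k]+\sum_{j\ge k}S'_j$, and
\[
\|F'\|^*_k\lesssim\sz{\Xi(\xi',\xi)}_L\,\alpha\nu_k/\mu_k .
\]
It remains to apply \eqref{e:schauder} and to sum over $k$.
\end{proof}

\subsection{The a priori estimate}

The next proposition is the central estimate of the paper. Put
\[
\omega(r)=(Lr)^\kappa+Lr^\theta,\qquad\|\varphi\|_\omega=L^{-1}\|J\varphi\|_\infty+\sup_{x\ne y}\frac{|\nabla\varphi(x)-\nabla\varphi(y)|}{\omega(|x-y|)} .
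\]

\begin{proposition}\label{p:apriori}
Let $\xi$ have size at most $L$, let $u$ solve \eqref{e:fwd}, and let $v(t)=u(t)-P_th$. Then, with constants independent of $L$ and $\xi$,
\[
\sup_{t\le T}\|v(t)\|_\omega\lesssim1,\qquad\|v\|_{C^{1+\kappa}_\infty}\lesssim L .
\]
\end{proposition}

\begin{proof}
Let $M(t)=1+\sup_{t'\le t}\|v(t')\|_\omega$. This is finite, since $v$ is the convolution of $G$ with a bounded function.

\textbf{Step 1.} Let $r\le1$ be a power of $2$, let $s\in r^2\mathbb Z$, and let $0\le s\le t\le(s+2r^2)\wedge T$. Let $\sigma\in(0,1]$ and $M=M(t)$. We show that
\begin{equation}\label{e:caloric}
\|v(t)-P_{t-s}v(s)\|_\infty\lesssim r\omega(r)\Big(\sigma M+r^{1-\theta}M+(M/\sigma)^{1-\kappa}\Big).
\end{equation}
Put $\Lambda=\omega(r)/r$. Then $L\le r^{1-\theta}\Lambda$ and $L^\kappa r^{\kappa-1}\le\Lambda$. The function $\bar v=P_{(\sigma r)^2}v(s)$ satisfies
\[
\|\bar v-v(s)\|_\infty\lesssim\sigma Mr\omega(r),\qquad\|\nabla J\bar v\|_\infty\lesssim M\Lambda/\sigma .
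\]
For $t'\ge s$, define
\[
\varphi(t')=P_{t'}h+P_{t'-s}\bar v,\qquad\rho(t')=\|u(t')-\varphi(t')\|_\infty .
\]
Let $b=f(\cdot,\cdot,Ju)\one_{[0,t]}$, so that $\|b\|_\infty\lesssim ML$.

Let $\ell$ be the largest power of $2$ not exceeding $r\wedge(c\sigma/(M\Lambda))$, where $c$ is a small constant. Put $t_i=s+i\ell^2$. Then $L\ell\le c_0$, and for $t_i<t$ both triples $(\varphi(t_i)\pm\rho(t_i),b,\xi)$ are admissible on $[t_i,t_{i+1}]$. Up to time $t$, the function $u$ lies between the two corresponding solutions of \eqref{e:local}. Proposition \ref{p:local}(i) gives
\[
\rho(t')\le\rho(t_i)+C\ell^2ML+C\ell(L\ell)^\kappa\qquad\text{for }t_i\le t'\le t_{i+1}\wedge t .
\]
There are at most $2r^2/\ell^2$ steps, so
\[
\|v(t)-P_{t-s}v(s)\|_\infty\le\rho(t)+\rho(s)\lesssim\sigma Mr\omega(r)+r^2ML+r^2L^\kappa\ell^{\kappa-1}.
\]
By the choice of $\ell$,
\[
L^\kappa\ell^{\kappa-1}\lesssim L^\kappa r^{\kappa-1}+L^\kappa(M\Lambda/\sigma)^{1-\kappa}\le2\Lambda(M/\sigma)^{1-\kappa}.
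\]
Since $r^2\Lambda=r\omega(r)$, this proves \eqref{e:caloric}.

\textbf{Step 2.} Let $[t_0,t_1]$ now denote a dyadic interval of scale $\ell_0$, and let $t\in[t_0,t_1]$. For $\mu_k\le\ell_0$ put
\[
s_k=t_0\vee\mu_k^2\big(\lfloor t/\mu_k^2\rfloor-1\big).
\]
These times increase from $t_0$ to $t$. They satisfy $s_k\in\mu_k^2\mathbb Z$ and $t-s_k\le2\mu_k^2$. If $s_{k+1}\ne s_k$, then $t-s_{k+1}\ge\mu_{k+1}^2$. Write
\[
v(t)=P_{t-t_0}v(t_0)+\sum_kv_k,\qquad v_k=P_{t-s_{k+1}}\big(v(s_{k+1})-P_{s_{k+1}-s_k}v(s_k)\big).
\]
Put $M=M(t_1)$ and $\Gamma=\sigma M+\ell_0^{1-\theta}M+(M/\sigma)^{1-\kappa}$. By \eqref{e:caloric},
\[
\|\nabla^jv_k\|_\infty\lesssim\Gamma\mu_k^{1-j}\omega(\mu_k),\qquad j=0,1,2.
\]
Since $0<\kappa<\theta<1$, we have $\sum_k\omega(\mu_k)\lesssim L$ and $\sum_k\omega(\mu_k)(1\wedge r/\mu_k)\lesssim\omega(r)$ for all $r>0$. The heat semigroup does not increase $\|\cdot\|_\omega$. Therefore
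\[
M\le M(t_0)+C\Big(\sigma M+\ell_0^{1-\theta}M+(M/\sigma)^{1-\kappa}\Big).
\]
Fix $\sigma$ and $\ell_0$ with $C(\sigma+\ell_0^{1-\theta})\le\frac12$. Young's inequality gives $M(t_1)\lesssim M(t_0)$. As $M(0)=1$ and $\ell_0$ is a constant, we conclude that $M(T)\lesssim1$.

\textbf{Step 3.} Let $0<t-s\le1$. Choose a power $r$ of $2$ with $r^2/4<t-s\le r^2$, and $s'\in r^2\mathbb Z$ with $s-r^2<s'\le s$. Apply \eqref{e:caloric} with $\sigma=1$ to the pairs $(s',s)$ and $(s',t)$. This gives $\|v(t)-P_{t-s}v(s)\|_\infty\lesssim r\omega(r)$. By Step 2, also $\|P_{t-s}v(s)-v(s)\|_\infty\lesssim r\omega(r)$.

Since $\omega(r)\le2Lr^\kappa$ for $r\le1$, the function $v$ is $\frac{1+\kappa}2$-H\"older in $t$, and $\nabla v$ is $\kappa$-H\"older in $x$, with constants $\lesssim L$. Comparing $\nabla v$ with difference quotients of step $r$ gives its $\frac\kappa2$-H\"older continuity in $t$.
\end{proof}

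\begin{proposition}\label{p:stab}
There are constants $c_1\in(0,1)$ and $C_1\ge1$ with the following property. Let $\xi,\tilde\xi$ have size at most $L$, and let $u,\tilde u$ be the solutions of \eqref{e:fwd}. Let $\ell\le c_1L^{-1/\theta}$ be a power of $2$. Then for every $\ell$-weight $\fe$ and every bounded $\xi'$, on $[0,T]\times\R^d$,
\begin{gather}
|Ju-J\tilde u|\le e^{C_1/\ell^2}\,\sz{\Xi(\xi)-\Xi(\tilde\xi)}_{L,\fe}\;\fe,\label{e:stab}\\
\big|J\big(G*(\one_{[0,T]}g(Ju)\xi')\big)\big|\le C_1\ell^{-2}\,\sz{\Xi(\xi',\xi)}_L.\label{e:root}
\end{gather}
\end{proposition}

\begin{proof}
If $c_1$ is small, then so are $L\ell$ and $\omega(\ell)$. By Proposition \ref{p:apriori}, the triple $(u(s),f(\cdot,\cdot,Ju),\xi)$ is then admissible on each dyadic interval $I=[s,s+\ell^2]$. The same holds for $\tilde u$.

In Proposition \ref{p:local}(ii), the term $\ell\|(b-\tilde b)/\fe\|_\infty$ is at most $C\ell\sup_{I\times\R^d}|Ju-J\tilde u|/\fe$. It is finite and can be absorbed into the left-hand side. Iterating over the $T/\ell^2$ intervals gives \eqref{e:stab}.

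For \eqref{e:root}, sum Proposition \ref{p:local}(i) over the same intervals. After its own interval, each term evolves by the heat semigroup, which preserves the bound.
\end{proof}

\section{PDEs with unbounded Gaussian drivers}\label{s:gauss}

Let $H_0\in(\frac12,1)$. For $x\in\R^d$, put $\fd(x)=\min(1,|x_1|,\dots,|x_d|)$.

\begin{assG}
The field $\eta$ on $\R\times\R^d$ is continuous, centered and Gaussian, and has the following properties.
\begin{itemize}
\item[(1)] The distribution $\partial_t\eta$ has covariance $\sum_ja_j(x)b_j(y)c_j(t-s,x-y)$, where the sum is finite.
\item[(2)] Each $c_j(t,x)$ is even in $x$. On bounded sets, $|c_j|\lesssim|t|^{2H_0-2}$ and $|\partial_tc_j|\lesssim|t|^{2H_0-3}$ for $t\ne0$.
\item[(3)] On $\{\fd>0\}$, the functions $a_j,b_j$ are smooth, with $|\nabla^ia_j|\le C_i\langle x\rangle^{p_j}\fd^{-i}$ and $|\nabla^ib_j|\le C_i\langle x\rangle^{p'_j}\fd^{-i}$ for all $i\ge0$. Here $p_j,p_j'\ge0$ and $p_j+p_j'\le2\beta$, for some $\beta<2H_0-1$.
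\item[(4)] For some $\beta_1<1$, almost surely $\sup_{|t|\le T+1}|\eta(t,x)|=O(\langle x\rangle^{\beta_1})$.
\end{itemize}
\end{assG}

\begin{example}
Let $\eta$ have covariance $\frac12(|t|^{2H_0}+|s|^{2H_0}-|t-s|^{2H_0})Q(x,y)$. Then $\partial_t\eta$ has covariance $H_0(2H_0-1)|t-s|^{2H_0-2}Q(x,y)$.

(a) If $Q$ is a H\"older continuous function of $x-y$, then (G) holds with $\beta=0$, for every $H_0>\frac12$.

(b) For the fractional Brownian sheet, $Q=\prod_i\frac12(|x_i|^{2H_i}+|y_i|^{2H_i}-|x_i-y_i|^{2H_i})$. Expanding the product shows that (G) holds with $\beta=H_1+\dots+H_d$, provided that this sum is less than $2H_0-1$.

In both cases, (4) holds for every $\beta_1>\beta$, by Kolmogorov's criterion on unit cubes and the Borel--Cantelli lemma.
\end{example}

Choose $\kappa,\kappa_1,\theta,\beta'$ with
\begin{equation}\label{e:par}
0<\kappa<\kappa_1<2H_0-1,\qquad\kappa<\theta<1,\qquad\beta<\beta'<\kappa\theta .
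\end{equation}
Here $\kappa$ can be taken arbitrarily close to $2H_0-1$. Put $\gamma_0=(2H_0-1-\kappa_1)/2$.

A \emph{mollifier} is a function $\varrho\in C_c^\infty((-1,1))$ with integral $1$. For $\varepsilon\in(0,1]$, let
\[
\eta^\varepsilon(t,x)=\int\varrho(s)\,\eta(t-\varepsilon s,x)\,ds,\qquad\xi_\varepsilon(t,x)=\one_{[0,T]}(t)\,\partial_t\eta^\varepsilon(T-t,x).
\]
Fix $\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ on $\{|x|\le1\}$. For any $\xi$ and any integer $n\ge1$, write $\xi^n=\chi(x/n)\xi$.

\subsection{The stochastic estimate}

\begin{proposition}\label{p:stoch}
Assume \emph{(G)}. Let $\xi,\tilde\xi$ be two fields of the form $\xi_{\varepsilon'}$, with possibly different mollifiers and with parameters at most $\varepsilon$. There are random variables $\mathcal N\ge1$ and $\mathcal D\ge0$ with
\[
\|\mathcal N\|_{L^q(\Omega)}\le C_q,\qquad\|\mathcal D\|_{L^q(\Omega)}\le C_q\,\varepsilon^{\gamma_0}\qquad\text{for all }q<\infty,
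\]
such that the following holds for all $n\ge1$, with $L_n=\mathcal Nn^{\beta'/\kappa}$. The functions $\xi^n$ and $\tilde\xi^n$ have size at most $L_n$, and
\[
\sz{\Xi(\xi^n)-\Xi(\tilde\xi^n)}_{L_n}+\sz{\Xi(\xi^n-\tilde\xi^n,\tilde\xi^n)}_{L_n}\le\mathcal D .
\]
The constants $C_q$ do not depend on the mollification parameters.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The covariances and the cross-covariance of $\xi,\tilde\xi$ have the form in (G)(1). Up to time reversal, $c_j$ is replaced by its convolution $\hat c_j$ in time with a kernel of integral $1$. For some $\bar\varepsilon\le\varepsilon$, this kernel is supported in $[-2\bar\varepsilon,2\bar\varepsilon]$ and is $O(1/\bar\varepsilon)$. Treating $|t|\le4\bar\varepsilon$ and $|t|>4\bar\varepsilon$ separately, we find that on bounded sets
\begin{equation}\label{e:cov}
|\hat c_j|\lesssim|t|^{\kappa_1-1},\qquad|\hat c_j-c_j|\lesssim\varepsilon^{2\gamma_0}|t|^{\kappa_1-1}.
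\end{equation}
All these functions are even in $x$.

\textbf{Step 2.} Fix $\ft,k,I$ and $z=(t,x)$, and write $p=|\ft|$ and $\mu=\mu_k$. Let $\Xi$ be the corresponding kernel of $\Xi(\xi)$, $\Xi(\tilde\xi)$ or $\Xi(\xi,\tilde\xi)$. Let $\Phi$ be a deterministic function supported where all $|z_i-z|\le C\mu$. Assume that its $\mu$-derivatives of order $i\le2p$ are $\lesssim A^i$, for some $A\ge1$. We claim that
\begin{equation}\label{e:L2}
\big\|\mu^{-d-2}\langle\Xi,\Phi\rangle\big\|_{L^2(\Omega)}\lesssim A^p\langle x\rangle^{p\beta}\mu^{p\kappa_1-1}.
\end{equation}
We also claim that the difference of two such kernels obeys \eqref{e:L2} with an additional factor $\varepsilon^{\gamma_0}$.

By Wick's formula, the second moment is a sum over the pairings of the vertices of two copies of $\ft$. Expand each covariance as in (G)(1). Only points at a bounded distance from $x$ matter. So we may localize $a_j$ and $b_j$ smoothly around $x$, truncate $\hat c_j$ evenly, and extract a factor $\langle x\rangle^{2p\beta}$.

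Now rescale all variables parabolically by $\mu$. This produces a factor at most
\[
\mu^{2(p-1)}\mu^{2p(\kappa_1-1)}=\mu^{2(p\kappa_1-1)},
\]
and it turns $G_{\ge k}$ into $G_{\ge0}$. The bounds on $a_j$ and $b_j$ persist, because $\fd(\mu y)\ge\mu\fd(y)$.

On each edge, decompose $G_{\ge0}=\sum_{i\ge0}(G_{\ge i}-G_{\ge i+1})$. The resulting kernels are odd in space on edges with a nonzero label. Join the two roots by an additional edge of scale $1$, whose kernel is a cutoff equal to $1$ on the support of the integrand. Include the time indicators in the test function. Each term is now an integral of the type bounded in Lemma \ref{l:diagram}, and those bounds are summable over the scales. This proves \eqref{e:L2}.

For a difference, the second moment is a sum of four such expressions with signs $+,-,-,+$. By \eqref{e:cov} and multilinearity, each differs from the same expression with the kernels $c_j$ by at most $C\varepsilon^{2\gamma_0}$ times the previous bound. The four expressions with the kernels $c_j$ cancel. This proves the second claim.

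\textbf{Step 3.} Let $|z'-z|\le\mu$, and take a test function in the definition of $|\Xi|_{k,z'}$. Cut it off at distance $C\mu$ from $z$, which does not change the pairing with $\Xi$. Expand it in a Fourier series in the rescaled variables, and multiply the series by a slightly larger cutoff. The coefficient of the frequency $l\in\mathbb Z^{p(d+1)}$ is $O(\langle l\rangle^{-m})$.

Apply \eqref{e:L2} to each mode with $A=\langle l\rangle$. Since $m>p+p(d+1)$, Gaussian hypercontractivity gives
\[
\Big\|\sup_{|z'-z|\le\mu}|\Xi|_{k,z'}\Big\|_{L^q(\Omega)}\le C_q\langle x\rangle^{p\beta}\mu^{p\kappa_1-1}.
\]
Let $z$ run over a parabolic grid of mesh comparable to $\mu$. For each unit cube in space, there are $O(\mu^{-d-4})$ relevant pairs $(z,I)$. Since $\kappa<\kappa_1$ and $\beta'>\beta$, we can sum the $q$-th moments for large $q$. It follows that
\[
\sup_{\ft,k,I,z}\ \langle x\rangle^{-\beta'|\ft|}\mu_k^{1-\kappa|\ft|}\,|\Xi^\ft_{k,I}|_{k,z}
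\]
is bounded in every $L^q(\Omega)$. For differences, its $L^q(\Omega)$ norm is $O(\varepsilon^{\gamma_0})$.

Finally, the factors $\chi(x_i/n)$ can be absorbed into the test function, uniformly in $n$. They restrict the supremum to $|x|\le2n+1$. This proves the proposition.
\end{proof}

\subsection{The existence and uniqueness}

Let $u^{\varepsilon,n}$ be the mild solution of \eqref{e:PDE} with $\eta$ replaced by $\chi(x/n)\eta^\varepsilon$.

\begin{theorem}\label{t:PDE}
Assume \emph{(A)} and \emph{(G)}. Almost surely, \eqref{e:PDE} with driver $\eta^\varepsilon$ has exactly one mild solution $u^\varepsilon$ such that $Ju^\varepsilon$ grows at most polynomially. There is a random field $u$ on $[0,T]\times\R^d$, which does not depend on the mollifier, such that
\[
\lim_{\varepsilon\to0}\E\|u^\varepsilon-u\|^q_{C^{1+\gamma}_{\rm w}}=0\qquad\text{and}\qquad\E\|u-P_{T-\cdot}h\|^q_{C^{1+\gamma}_{\rm w}}<\infty
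\]
for all $q<\infty$ and all $0<\gamma<2H_0-1$.
\end{theorem}

\begin{proof}
Choose the parameters in \eqref{e:par} with $\kappa>\gamma$, and fix $\gamma'\in(\gamma,\kappa)$. Below, $p$ denotes a finite exponent that may change from line to line.

\textbf{Step 1.} We remove the cutoff. Both $\xi^n_\varepsilon$ and $\xi_\varepsilon^{n+1}$ have size at most $L_{n+1}$. Their tree kernels agree on all test functions centered at points with $|x|\le n-N$. Let $\ell$ be the power of $2$ in $[8C_1/n,16C_1/n)$, and put
\[
\fe(x)=\exp\big(-(n-N-|x|)_+/\ell\big).
\]
Then $\sz{\Xi(\xi_\varepsilon^n)-\Xi(\xi_\varepsilon^{n+1})}_{L_{n+1},\fe}\le2$.

Since $\beta'<\kappa\theta$, there is an integer $n_\varepsilon$ with $4N\le n_\varepsilon\lesssim\mathcal N^p$ such that $\ell\le c_1L_{n+1}^{-1/\theta}$ for all $n\ge n_\varepsilon$. For these $n$ and for $|x|\le n/2$, \eqref{e:stab} gives
\[
|Ju^{\varepsilon,n}-Ju^{\varepsilon,n+1}|\le2\exp\Big(\frac{C_1}{\ell^2}-\frac n{4\ell}\Big)\le2\exp\Big(-\frac n{8\ell}\Big)\le2e^{-cn^2},\qquad c=\frac1{128C_1}.
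\]
So $Ju^{\varepsilon,n}$ converges locally uniformly to some $Ju^\varepsilon$, and
\begin{equation}\label{e:loc}
|Ju^{\varepsilon,n}-Ju^\varepsilon|\le Ce^{-cn^2}\qquad\text{for }n\ge n_\varepsilon,\ |x|\le n/2 .
\end{equation}

By Proposition \ref{p:apriori}, $\|u^{\varepsilon,n}-P_{T-\cdot}h\|_{C_\infty^{1+\kappa}}\lesssim L_n$. Use this bound for $n\le\lceil n_\varepsilon\vee2R\rceil$. For larger $n$, interpolation gives $\|u^{\varepsilon,n}-u^{\varepsilon,n-1}\|_{C_R^{1+\gamma'}}\lesssim L_ne^{-c'n^2}$. Hence
\begin{equation}\label{e:unif}
\sup_n\|u^{\varepsilon,n}-P_{T-\cdot}h\|_{C_R^{1+\gamma'}}+\|u^\varepsilon-P_{T-\cdot}h\|_{C_R^{1+\gamma'}}\lesssim\mathcal N^pR^{\beta'/\kappa}\qquad(R\ge1).
\end{equation}
By (G)(4) and dominated convergence, $u^\varepsilon$ is a mild solution with driver $\eta^\varepsilon$.

\textbf{Step 2.} We prove uniqueness for fixed $\varepsilon$. Let $u'$ be another solution such that $Ju'$ has polynomial growth. In reversed time, $U=|Ju^\varepsilon-Ju'|$ satisfies
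\[
U(t)\le C\int_0^t(t-s)^{-1/2}P_{2(t-s)}\big(\langle\cdot\rangle^{\beta_1}U(s)\big)\,ds,
\]
with a finite random constant $C$ (we may assume $\beta_1\ge0$). After $j$ iterations, with the expectation taken over $W$ only,
\[
U(t,x)\le\frac{C^j}{\Gamma(1+j/2)}\,\E\sup_{r\le2T}\langle x+W_r\rangle^{j\beta_1+p}\le C_x^j\,j^{-j(1-\beta_1)/2}.
\]
The right-hand side tends to zero, so $U=0$.

\textbf{Step 3.} We remove the mollification. Let $u',u''$ be the solutions for two mollifications with parameters at most $\varepsilon$. Define $n_\varepsilon$ from the variable $\mathcal N$ of this pair. On the event $\{n_\varepsilon\le n\}$, apply \eqref{e:loc} to both solutions, and apply \eqref{e:stab} with $\fe=1$ and the same $\ell$ as in Step 1. This gives
\[
\sup_{t\le T,\,|x|\le n/2}|Ju'-Ju''|\le2Ce^{-cn^2}+e^{n^2}\mathcal D .
\]
Let first $\varepsilon\to0$ and then $n\to\infty$. We see that $Ju^\varepsilon$ is Cauchy in probability for locally uniform convergence, and that its limit does not depend on the mollifier.

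The moments of $\mathcal N$ are bounded uniformly in $\varepsilon$, and $\beta'/\kappa<1$. So \eqref{e:unif} and interpolation give convergence in $L^q(\Omega;C_{\rm w}^{1+\gamma})$, and the bound on $u$.
\end{proof}

\begin{remark}\label{r:sharp}
The threshold $1/2$ cannot be lowered. Let $H_0<1/2$ and $\lambda=1-2H_0$. With independent fractional Brownian motions $B_j,B_j'$ of index $H_0$, put
\[
\eta(t,x)=\sum_{j\ge1}2^{-\lambda j}\big(B_j(t)\cos(2^jx_1)+B_j'(t)\sin(2^jx_1)\big).
\]
This field has a stationary H\"older covariance in space. Take $g=1$ and $f=h=0$. By self-similarity, as $\varepsilon\to0$, the contribution of the $j$-th mode to the variance of $\partial_1u^\varepsilon(0,x)$ tends to a number of order $2^{(2-2\lambda-4H_0)j}=1$. By Fatou's lemma, the Gaussian variables $\partial_1u^\varepsilon(0,x)$ are not tight. We make no claim at $H_0=1/2$, nor about the optimality of the growth condition $\beta<2H_0-1$.
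\end{remark}

\section{Applications}\label{s:app}

\subsection{Nonlinear Feynman--Kac formula}

We use the filtration generated by the whole field $\eta$ and by $W$ up to the current time. Following the regularization approach of \cite{RV,HNS}, the Stratonovich integral of a bounded process $\Theta$ is defined by
\begin{equation}\label{e:strat}
\int_0^t\Theta_r\,\eta(dr,X_r)=\lim_{\varepsilon\to0}\int_0^t\Theta_r\,\partial_t\eta^\varepsilon(r,X_r)\,dr,
\end{equation}
provided that the limit exists in probability, uniformly in $t$, and does not depend on the mollifier. Under the Young conditions of \cite{I,II}, this is the nonlinear Young integral, by continuity of that integral in the driver.

\begin{theorem}\label{t:FK}
Assume \emph{(A)} and \emph{(G)}. Let $u$ be given by Theorem \ref{t:PDE}, and put $(Y_t,Z_t)=Ju(t,X_t)$.

\emph{(i)} The pairs $(Y^\varepsilon_t,Z^\varepsilon_t)=Ju^\varepsilon(t,X_t)$ solve \eqref{e:BSDE} with driver $\eta^\varepsilon$. For all $q<\infty$,
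\[
\lim_{\varepsilon\to0}\E\sup_{t<T}\big(|Y^\varepsilon_t-Y_t|+|Z^\varepsilon_t-Z_t|\big)^q=0 .
\]

\emph{(ii)} The integral $A_t=\int_0^tg(Y_r,Z_r)\,\eta(dr,X_r)$ exists in the sense of \eqref{e:strat}, and $(Y,Z)$ solves \eqref{e:BSDE}. The process $A$ is H\"older continuous of every order below $H_0$.

\emph{(iii)} For every $\varphi\in C_c^\infty((0,T)\times\R^d)$, in probability,
\[
\lim_{\varepsilon\to0}\iint\varphi\,g(Ju)\,\partial_t\eta^\varepsilon=\iint\Big(u\,\big(\partial_t\varphi-\tfrac12\Delta\varphi\big)-f(t,x,Ju)\,\varphi\Big).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $v$ be a mild solution of $-\partial_tv=\frac12\Delta v+F$, with Lipschitz terminal value and with $F$ of polynomial growth. It\^o's formula, applied after smoothing the data, gives
\begin{equation}\label{e:ito}
\int_0^tF(r,X_r)\,dr=v(0,x)-v(t,X_t)+\int_0^t\nabla v(r,X_r)\,dW_r .
\end{equation}
Together with Theorem \ref{t:PDE}, this proves (i). Define
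\[
\mathcal A_t(v)=v(0,x)-v(t,X_t)-\int_0^tf\big(r,X_r,Jv(r,X_r)\big)\,dr+\int_0^t\nabla v(r,X_r)\,dW_r .
\]
For (ii), we must show that the limit \eqref{e:strat} with $\Theta=g(Y,Z)$ equals $\mathcal A_t(u)$.

\textbf{Step 2.} Let $n=\lceil\log(1/\varepsilon)\rceil$. By Theorem \ref{t:PDE}, we can choose $\varepsilon'\le\varepsilon$ such that $|Ju^{\varepsilon'}-Ju|\le\varepsilon^2$ on $\{|x|\le n/2\}$ with probability at least $1-\varepsilon$. Put $\hat u=u^{\varepsilon',n}$. By \eqref{e:loc}, with probability tending to one,
\begin{equation}\label{e:good}
|J\hat u-Ju|\le2\varepsilon^2\ \text{ on }[0,T]\times\{|x|\le n/2\},\qquad\sup_{t\le T}|X_t|\le n/2 .
\end{equation}
Let
\[
F=g(J\hat u)\,\chi(x/n)\,(\partial_t\eta^\varepsilon-\partial_t\eta^{\varepsilon'}),\qquad V(t)=\int_t^TP_{r-t}F(r)\,dr .
\]
Apply \eqref{e:root} with the largest allowed $\ell$, and use Proposition \ref{p:stoch}. We get $\|JV\|_\infty\lesssim L_n^{2/\theta}\mathcal D$, which tends to zero in $L^2(\Omega)$. By \eqref{e:ito}, $\int_0^tF(r,X_r)\,dr\to0$ in probability, uniformly in $t$.

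On the event \eqref{e:good}, formula \eqref{e:ito} for $\hat u$ gives
\begin{align*}
\int_0^t\big(g(Ju)\partial_t\eta^\varepsilon\big)(r,X_r)\,dr-\mathcal A_t(u)
&=\int_0^t\big((g(Ju)-g(J\hat u))\partial_t\eta^\varepsilon\big)(r,X_r)\,dr\\
&\quad+\int_0^tF(r,X_r)\,dr+\mathcal A_t(\hat u)-\mathcal A_t(u).
\end{align*}
By (G)(4), $|\partial_t\eta^\varepsilon|\le C\varepsilon^{-1}\langle x\rangle$, with a finite random constant independent of $\varepsilon$. So the first term on the right is $O(n\varepsilon)$. By \eqref{e:good}, $\mathcal A(\hat u)-\mathcal A(u)$ tends to zero in probability, uniformly in $t$. Hence $A=\mathcal A(u)$ for every mollifier, and this is \eqref{e:BSDE}.

Statement (iii) follows from the same decomposition. One uses the weak form of the equation for $\hat u$, and the identity $\iint\varphi F=\iint V(\partial_t\varphi-\frac12\Delta\varphi)$.

\textbf{Step 3.} Put $v=u-P_{T-\cdot}h$. By \eqref{e:ito} for $P_{T-\cdot}h$,
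\begin{align*}
A_t-A_s={}&-\big[v(t,X_t)-v(s,X_s)-\nabla v(s,X_s)\cdot(W_t-W_s)\big]\\
&+\int_s^t\big(\nabla v(r,X_r)-\nabla v(s,X_s)\big)\,dW_r-\int_s^tf(r,X_r,Y_r,Z_r)\,dr .
\end{align*}
Theorem \ref{t:PDE} and the Burkholder--Davis--Gundy inequality give $\|A_t-A_s\|_{L^q(\Omega)}\lesssim|t-s|^{(1+\gamma)/2}$ for all $q<\infty$ and $\gamma<2H_0-1$. Kolmogorov's criterion completes the proof.
\end{proof}

In particular, $A$ has zero quadratic variation. So $Z$ is determined by $Y$ through the covariation of $Y$ with $W$, as for a classical BSDE.

\subsection{Localization error}

\begin{corollary}\label{c:loc}
Assume \emph{(A)} and \emph{(G)}. For each $n$, as $\varepsilon\to0$, the function $Ju^{\varepsilon,n}$ converges uniformly, in probability, to a limit $Ju^{0,n}$. There are constants $c,C>0$ and a random integer $n_0$ with moments of all orders such that, almost surely,
\[
|Ju^{0,n}(t,x)-Ju(t,x)|\le Ce^{-cn^2}\qquad\text{for }n\ge n_0,\ t<T,\ |x|\le n/2 .
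\]
\end{corollary}

\begin{proof}
The convergence follows from \eqref{e:stab} with $\fe=1$ and Proposition \ref{p:stoch}. Choose $\varepsilon_j\to0$ along which $Ju^{\varepsilon_j}$ and all the $Ju^{\varepsilon_j,n}$ converge almost surely. Put $n_0=\liminf_jn_{\varepsilon_j}$. By Fatou's lemma, $n_0$ has moments of all orders. Now pass to the limit in \eqref{e:loc}.
\end{proof}

\appendix

\section{A bound on Feynman diagrams}\label{s:A}

Fix $\kappa_1\in(0,1)$ and $C_*\ge1$. Consider a tree with a vertex set $\mathcal V$ of cardinality $2p$, and a partition $\pi$ of $\mathcal V$ into pairs. Suppose that the following data are given. All bounds on derivatives are required up to order $2p$.
\begin{itemize}
\item Each edge $e$ has a scale $r_e\in\{1,\frac12,\frac14,\dots\}$, a type $\iota_e\in\{0,1\}$ and a kernel $K_e$. The kernel is smooth, is supported in $\{|z|\le C_*r_e\}$, and satisfies $|\nabla^jK_e|\le C_*r_e^{-d-\iota_e-j}$. If $\iota_e=1$, then $K_e$ is odd in $x$.
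\item Each pair $\{v,w\}\in\pi$ has a function $c_{vw}(t,x)$, even in $x$, with $|c_{vw}|\le|t|^{\kappa_1-1}$.
\item Each vertex $v$ has a function $a_v(x)$, smooth on $\{\fd>0\}$, with $|\nabla^ja_v|\le C_*\fd^{-j}$.
\item The function $\Phi$ vanishes unless all $z_v$ lie in one given ball of radius $C_*$. It is measurable in the time variables and smooth in the space variables. It and its spatial derivatives are bounded by $1$.
\end{itemize}

\begin{lemma}\label{l:diagram}
With a constant depending only on $d,p,\kappa_1,C_*$,
\[
\bigg|\int\Phi\prod_va_v(x_v)\prod_eK_e(z_{e_-}-z_{e_+})\prod_{\{v,w\}\in\pi}c_{vw}(z_v-z_w)\prod_vdz_v\bigg|\lesssim\prod_er_e^{\kappa_1/4}.
\]
\end{lemma}

\begin{proof}
Put $\vartheta=1-\kappa_1/2$. Start from the isolated vertices and insert the edges one at a time, in order of nondecreasing scale. The connected components that arise are called \emph{clusters}. For a cluster $A$, let $r_A$ be the scale of the edge that creates it, with $r_A=0$ for a singleton. Let $R_A$ be the scale of the edge that merges it into a larger cluster, with $R_{\mathcal V}=1$. We call $A$ \emph{closed} if it is a union of pairs. We call it \emph{odd} if it is closed and all its edges have type $1$.

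\textbf{Step 1.} We bound the spatial integral. Fix distinct times $t_v$, and divide each $c_{vw}$ by $|t_v-t_w|^{\kappa_1-1}$, so that it is bounded by $1$. Let $\Gamma_A$ be the product of the $K_e$ and $c_{vw}$ over the edges and pairs contained in $A$. Put $\Gamma_A^a=\Gamma_A\prod_{v\in A}a_v(x_v)$.

Call $v\in A$ \emph{inner} if its partner lies in $A$. A \emph{test function for $A$ at scale $R$} is a measurable function $\Psi$ of $(x_v)_{v\in A}$ with two properties. It vanishes unless all $x_v$ lie in one ball of radius $R$. It is smooth in the inner variables, and its derivatives of order $0\le j\le|A|$ in these variables are bounded by $R^{-j}$. Let
\[
\|\Gamma\|_R=\sup_\Psi R^{-d}\Big|\int\Gamma\Psi\Big|,\qquad\Pi_A=\prod_{e\subset A}r_e^{-\iota_e}\prod_{B\subsetneq A,\ B\text{ odd}}(r_B/R_B)^\vartheta .
\]
We prove by induction, simultaneously for all choices of the $a_v$, that for all positive $R\ge r_A$,
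\begin{equation}\label{e:ind}
\|\Gamma^a_A\|_R\lesssim\Pi_A,\qquad\text{and}\qquad\|\Gamma_A^a\|_R\lesssim\Pi_A\Big(\frac{r_A}{R\wedge1}\Big)^\vartheta\ \text{ if $A$ is odd}.
\end{equation}
This is clear for singletons.

Let $A$ be created from $A_1$ and $A_2$ by an edge $e$ of scale $r$. Let $\Psi$ be a test function for $A$ at scale $C'r$, where $C'$ is a large constant. The pairs joining $A_1$ to $A_2$ involve no inner variable of $A_1$ or $A_2$. So the product of $\Psi$, $K_e$ and these $c_{vw}$ has derivatives of order $j\le|A_1|+|A_2|$ in those inner variables bounded by $Cr^{-d-\iota_e-j}$. Apply the induction hypothesis first to $A_2$ and then to $A_1$, differentiating under the integral sign. This gives
\begin{equation}\label{e:merge}
\|\Gamma_A^a\|_{C'r}\lesssim r^{-\iota_e}\|\Gamma^a_{A_1}\|_{C'r}\|\Gamma^a_{A_2}\|_{C'r}\lesssim\Pi_A .
\end{equation}

To pass to a general scale $R\ge r$, fix $v_0\in A$ and put
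\[
\chi_y=\chi'\Big(\frac{x_{v_0}-y}r\Big)\prod_{v\in A\setminus\{v_0\}}\chi''\Big(\frac{x_v-y}{C'r}\Big).
\]
Here $\chi'$ and $\chi''$ are smooth, even and supported in the unit ball, $\int\chi'=1$, and $\chi''=1$ on the ball of radius $\frac12$. For large $C'$, we have $r^{-d}\int\chi_y\,dy=1$ on the support of $\Gamma_A$. So for a test function $\Psi$ at scale $R$,
\begin{equation}\label{e:cells}
\int\Gamma_A^a\Psi=\int Q(y)\,dy,\qquad Q(y)=r^{-d}\int\Gamma_A^a\,\chi_y\Psi ,
\end{equation}
and $Q$ vanishes outside a ball of radius $2R$. By \eqref{e:merge}, $|Q|\lesssim\Pi_A$. This proves the first bound in \eqref{e:ind}.

Now let $A$ be odd. Then all its vertices are inner, and it has an odd number of edges. The reflection $x_v\mapsto2y-x_v$, applied to all $v\in A$, changes the sign of $\Gamma_A$ and preserves $\chi_y$. Hence
\[
\int\Gamma_A\chi_y=0 .
\]
Suppose that $\fd(y)\ge2C'r$, and put $\tilde\Psi=\Psi\prod_{v\in A}a_v(x_v)$. Then $\chi_y(\tilde\Psi-\tilde\Psi(y,\dots,y))$ is $O(r/R+r/\fd(y))$ times a test function at scale $C'r$. By \eqref{e:merge} with $a_v=1$,
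\[
|Q(y)|\lesssim\Pi_A\big((r/R)^\vartheta+(r/\fd(y))^\vartheta\big).
\]
If $\fd(y)<2C'r$, the same inequality follows from $|Q|\lesssim\Pi_A$. Since $\vartheta<1$, the mean of $\fd^{-\vartheta}$ over any ball of radius $2R$ is $\lesssim(R\wedge1)^{-\vartheta}$. So \eqref{e:cells} gives the second bound in \eqref{e:ind}.

Taking $A=\mathcal V$, we conclude that the spatial integral is at most a constant times
\begin{equation}\label{e:space}
\prod_er_e^{-\iota_e}\prod_{B\text{ odd}}(r_B/R_B)^\vartheta\prod_{\{v,w\}\in\pi}|t_v-t_w|^{\kappa_1-1}.
\end{equation}

\textbf{Step 2.} We integrate in time. Regard the pairs as additional edges. Start from these, and go through the edges of the tree in the same order as before, keeping an edge whenever it creates no cycle. Let $\mathsf K$ be the set of the $p-1$ kept edges, and $\mathsf R$ the set of the $p$ rejected edges.

Both $\mathsf K\cup\mathsf R$ and $\mathsf K\cup\pi$ are spanning trees. So if we fix one time and the time increments along $\mathsf K$, the increments along $\pi$ are a volume-preserving affine function of the increments along $\mathsf R$. The increment along an edge $e$ is $O(r_e^2)$, and those along $\pi$ are bounded.

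Since $(1-\kappa_1)/\vartheta<1$, the last product in \eqref{e:space} is bounded in $L^{1/\vartheta}$ as a function of the increments along $\mathsf R$. By H\"older's inequality, its integral over all times is
\[
\lesssim\prod_{e\in\mathsf K}r_e^2\prod_{e\in\mathsf R}r_e^{2(1-\vartheta)}=\prod_{e\in\mathsf K}r_e^2\prod_{e\in\mathsf R}r_e^{\kappa_1}.
\]
The integral in the lemma is therefore at most a constant times
\begin{equation}\label{e:total}
\prod_{e\in\mathsf K}r_e\prod_{e\in\mathsf R}r_e^{\kappa_1-1}\prod_{e:\,\iota_e=0}r_e\prod_{B\text{ odd}}(r_B/R_B)^\vartheta .
\end{equation}

\textbf{Step 3.} We count powers. For $j\ge1$, call an edge \emph{short} if $r_e\le2^{-j}$. Let $\mathsf k_j$, $\mathsf r_j$ and $\mathsf z_j$ be the numbers of short edges that are kept, rejected and of type $0$, respectively. The components of the forest of short edges are the clusters $B$ with $r_B\le2^{-j}<R_B$. Let $\mathsf c_j$ of them be closed, and $\mathsf o_j$ of them odd. Then \eqref{e:total} equals $\prod_{j\ge1}2^{-\sigma_j}$, where
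\[
\sigma_j=\mathsf k_j-(1-\kappa_1)\mathsf r_j+\mathsf z_j+\vartheta\mathsf o_j .
\]
A closed component that is not odd contains a short edge of type $0$. So $\mathsf c_j\le\mathsf o_j+\mathsf z_j$.

The forest of short edges has $2p-\mathsf k_j-\mathsf r_j$ components. By the choice of $\mathsf K$, the graph formed by the short edges and the pairs has $p-\mathsf k_j$ components. Each component of this graph is either a single closed component of the forest, or contains at least two components of the forest. Hence
\[
2p-\mathsf k_j-\mathsf r_j\ge2(p-\mathsf k_j)-\mathsf c_j,\qquad\text{that is,}\qquad\mathsf r_j\le\mathsf k_j+\mathsf c_j .
\]
It follows that
\[
\sigma_j\ge\vartheta(\mathsf k_j+\mathsf c_j)-(1-\kappa_1)\mathsf r_j\ge\tfrac{\kappa_1}2(\mathsf k_j+\mathsf c_j)\ge\tfrac{\kappa_1}4(\mathsf k_j+\mathsf r_j).
\]
Since $\prod_{j\ge1}2^{-(\mathsf k_j+\mathsf r_j)}=\prod_er_e$, the lemma follows.
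\end{proof}

\end{document}
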